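\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MSR}{\textsc{MinSumRadius}\xspace}

\title{The Goodman--Goodman Covering Theorem in Hyperbolic Space}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{non-separable family, hyperbolic space, minimum enclosing ball, sum of radii}

\begin{document}
\maketitle

\begin{abstract}
Given a finite family of balls, we call it non-separable if no hyperplane that avoids the balls has some of them on each side. In 1945, Goodman and Goodman confirmed a conjecture of Erd\H{o}s by showing that a non-separable family of Euclidean disks fits in one disk whose radius is the sum of their radii. Their theorem has since been extended to normed spaces [Bezdek and L\'angi~'16] and to the sphere [Polyanskii~'21]. This left hyperbolic space as the one geometry of constant curvature for which it was not known.

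We prove the theorem in hyperbolic space of every dimension $d$, with the same sharp bound, and we show that the bound is attained only by balls that touch one after another along a line. We also describe a canonical center for the covering ball. The proof gives a stronger statement: if the radii sum to less than the radius of the minimum enclosing ball, then there is a separating hyperplane orthogonal to one of at most $d+1$ diameters, namely those through the points that define this ball. As a consequence, $n$ points in hyperbolic space can be covered by $k$ balls of minimum total radius in expected $\Oh(n^k)$ time, for fixed $k$ and $d$.
\end{abstract}

\section{Introduction}

Two intersecting balls of radii $r_1$ and $r_2$ always fit in a ball of radius $r_1+r_2$. By induction, balls with a connected union fit in a ball whose radius is the sum of their radii. Erd\H{o}s conjectured that in the plane, connectivity can be replaced by a much weaker condition. Call a finite family of balls \emph{non-separable} if no hyperplane misses all the balls and has at least one of them on each side. The balls of such a family may well be pairwise disjoint. Nevertheless, Goodman and Goodman~\cite{GG45} proved that a non-separable family of disks with radii $r_1,\dots,r_n$ is contained in a disk of radius $r_1+\dots+r_n$. Their proof works in every Euclidean space.

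It is natural to ask in which geometries this theorem holds. Bezdek and L\'angi~\cite{BL16} proved it in all finite-dimensional normed spaces. Polyanskii~\cite{Pol21} proved it for spherical caps whose radii sum to less than $\pi/2$, thereby strengthening the zone conjecture of Fejes T\'oth that he had settled with Jiang~\cite{JP17}. To the best of our knowledge, the remaining space of constant curvature, the hyperbolic space $\HH^d$, has been open, even for $d=2$. This is the case that we consider here.

The known proofs do not transfer directly. Goodman and Goodman center the covering ball at the centroid of the given centers, weighted by the radii. They then use that the projection of this centroid onto a line is the centroid of the projections. Projections in $\HH^d$ have no such property. In the Klein model, hyperplanes are flat, but balls become ellipsoids of different shapes, so the theorem for normed spaces does not apply either.

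Our starting point is an idea from geometric clustering. The $k$-\MSR problem asks for at most $k$ balls of minimum total radius that cover a given point set. Abrahamsen, de Berg, Meijer, Nusser, and Theocharous~\cite{ABMNT24} observed that a solution that is cheaper than the minimum enclosing ball leaves a gap when it is projected onto a suitable diameter of that ball. Moreover, it suffices to try the diameters through the few points that define the ball. They proved this for two balls in $\RR^d$ and for three disks in the plane. Da Fonseca and Gerard~\cite{FG26} extended it to any number of Euclidean balls by combining it with the centroid of Goodman and Goodman. For us, this approach has the advantage that it fixes a base point before any averaging takes place. We can therefore average in the tangent space at that point, with weights that depend on it.

\paragraph*{Our results}
We show that every non-separable family of balls in $\HH^d$ with radii $r_1,\dots,r_n$ is contained in a ball of radius $r_1+\dots+r_n$, with no restriction on the radii, the number of balls, or the dimension (Theorem~\ref{thm:main}). The bound is sharp, and we determine all cases of equality. As in the Euclidean case, there is a canonical center for the covering ball. It is the minimizer of an explicit strictly convex function (Theorem~\ref{thm:center}).

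The covering theorem follows from a statement about separators (Theorem~\ref{thm:gap}). Suppose that some balls cover a set whose minimum enclosing ball has radius $R$, and that their radii sum to $\sigma<R$. Then their projections onto one of at most $d+1$ specified lines leave gaps of total length at least $R-\sigma$. This yields an algorithm for $k$-\MSR in $\HH^d$ with expected running time $\Oh(n^k)$ (Theorem~\ref{thm:alg}). In comparison, there are $\Oh(n^{(d+1)k})$ tuples of candidate balls.

The outline of our proof is the Euclidean one from~\cite{ABMNT24,FG26,GG45}. The new ingredient is an inequality for a single ball (Lemma~\ref{lem:ball}). We assign a tangent vector to each ball and show that its component along any line through the base point is at least the integral of $\tanh$ over a certain interval, which contains the projection of the ball. The inequality depends on the fact that in negative curvature, a ball off the line has a projection that is shorter than its diameter.

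We prove the covering theorem in Section~\ref{sec:cover} and give the algorithm in Section~\ref{sec:alg}. Section~\ref{sec:conclusion} lists some open questions.

\paragraph*{Other related work}
Hadwiger~\cite{Had47} proved analogous inequalities for the perimeter, diameter, and circumradius of non-separable convex sets in the Euclidean plane. Bezdek and Litvak~\cite{BLi16} gave a different proof of the theorem for disks. Goodman and Goodman conjectured that their theorem also holds for positive homothets of any convex body. This is false for triangles~\cite{BL16}, and bounds on the factor that is lost are given in~\cite{ABG18,LXY26}. See~\cite{BL24} for a survey and~\cite{BL25} for stability versions in Euclidean space.

On the algorithmic side, Gibson et al.~\cite{GKKPV12} solved $k$-\MSR with centers at input points in polynomial time in Euclidean spaces of fixed dimension, assuming that costs can be compared efficiently. For arbitrary centers and fixed $k$, the algorithm of~\cite{FG26} takes $\Oh(n^{k-1}\operatorname{polylog} n)$ time in the Euclidean plane and $o(n^k)$ time in $\RR^d$. In hyperbolic space, coresets for $k$-center clustering were recently studied in~\cite{Par26}.

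\section{Preliminaries}\label{sec:prelim}

We work with curvature $-1$, as the other negative curvatures follow by scaling. We use the hyperboloid model and refer to~\cite{Rat06} for the standard facts in this paragraph. For $x,y\in\RR^{d+1}$, let $\ip{x}{y}=-x_0y_0+x_1y_1+\dots+x_dy_d$. Then
\[
\HH^d=\{x:\ip{x}{x}=-1,\ x_0>0\},\qquad \cosh\dist(x,y)=-\ip{x}{y}.
\]
A hyperplane is a set $\{x\in\HH^d:\ip{x}{\nu}=0\}$ with $\ip{\nu}{\nu}=1$. Its two open sides are distinguished by the sign of $\ip{x}{\nu}$, and the distance $\delta$ from a point $x$ to the hyperplane satisfies $\sinh\delta=|\ip{x}{\nu}|$.

Unless stated otherwise, balls are closed and have positive radius, and families are finite and non-empty. For a non-empty compact set $X$, we write $R(X)$ for the smallest radius of a ball that contains $X$, where $R(X)=0$ if $X$ is a single point.

\begin{definition}
A hyperplane \emph{separates} a family of convex sets if it meets none of them and each of its sides contains at least one of them. The family is \emph{non-separable} if no hyperplane separates it. A family of balls is a \emph{chain} if all centers lie on one line and the balls intersect this line in segments that are placed end to end.
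\end{definition}

Fix a base point $o\in\HH^d$. The tangent space $\{v:\ip{v}{o}=0\}$ is a $d$-dimensional Euclidean space under $\ip{\cdot}{\cdot}$, and we call its unit vectors \emph{directions}. The line through $o$ with direction $u$ is
\[
\ell_u(\tau)=o\cosh\tau+u\sinh\tau .
\]
Let $H_u(\tau)$ be the hyperplane orthogonal to $\ell_u$ at $\ell_u(\tau)$. Its normal vector is $\nu=o\sinh\tau+u\cosh\tau$.

Every point $x$ can be written as $\ell_v(s)$, where $v$ is a direction and $s=\dist(o,x)$. The \emph{height} of $x$ in direction $u$ is the number $t$ with
\begin{equation}\label{eq:height}
\tanh t=\ip{v}{u}\tanh s .
\end{equation}
Thus $|t|\le s$, with equality exactly when $x$ lies on $\ell_u$. A direct calculation gives
\begin{equation}\label{eq:side}
\ip{x}{\nu}=\cosh s\,(\tanh t\cosh\tau-\sinh\tau)=\frac{\cosh s}{\cosh t}\,\sinh(t-\tau).
\end{equation}
Hence $H_u(\tau)$ consists of the points of height $\tau$, and its sides consist of the points of smaller and of larger height. In other words, taking heights is the orthogonal projection onto $\ell_u$.

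\begin{lemma}\label{lem:heights}
Consider a ball of radius $r$ whose center has distance $s$ from $o$ and height $t$ in direction $u$. The heights of its points form the interval $[t-a,t+a]$, where
\[
\sinh a=\frac{\cosh t}{\cosh s}\,\sinh r .
\]
In particular $a\le r$, with equality exactly when the center lies on $\ell_u$.
\end{lemma}
\begin{proof}
The ball meets $H_u(\tau)$ if and only if its center is within distance $r$ of this hyperplane. By~\eqref{eq:side}, this means that $\frac{\cosh s}{\cosh t}\sinh|t-\tau|\le\sinh r$.
\end{proof}

We also need the usual description of the minimum enclosing ball. We include the short proof.

\begin{lemma}\label{lem:support}
Let $X\subset\HH^d$ be compact with at least two points, and let $R=R(X)$. There is a unique ball of radius $R$ that contains $X$. If its center is taken as the base point $o$, then there are directions $u_1,\dots,u_m$ with $m\le d+1$ such that $\ell_{u_i}(R)\in X$ for all $i$ and $0\in\operatorname{conv}\{u_1,\dots,u_m\}$.
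\end{lemma}
\begin{proof}
A smallest ball exists by compactness. Let $o$ be its center, and let $U$ be the compact set of directions $u$ with $\ell_u(R)\in X$. Suppose that $0\notin\operatorname{conv}U$. Then there are a direction $w$ and $\delta>0$ such that $\ip{p}{w}>\delta$ for all $p\in X$ at distance $R$ from $o$. Move the center to $\ell_w(\varepsilon)$ for a small $\varepsilon>0$. The points $p\in X$ with $\ip{p}{w}\le\delta$ form a compact subset of the interior of the ball, so they stay at distance less than $R$. Every other $p\in X$ satisfies
\[
\cosh\dist(\ell_w(\varepsilon),p)\le\cosh R\cosh\varepsilon-\delta\sinh\varepsilon<\cosh R .
\]
This contradicts minimality. By Carath\'eodory's theorem, we therefore have $\sum_i\lambda_iu_i=0$ for a convex combination of at most $d+1$ directions in $U$.

Put $q_i=\ell_{u_i}(R)$. Then $\sum_i\lambda_iq_i=o\cosh R$, so every $x\ne o$ satisfies
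\[
\sum_i\lambda_i\cosh\dist(x,q_i)=\cosh R\,\cosh\dist(x,o)>\cosh R .
\]
Hence no other ball of radius at most $R$ contains all the points $q_i$.
\end{proof}

We call $o$ the \emph{circumcenter} of $X$, and we call $u_1,\dots,u_m$ \emph{support directions} of $X$. Note that the points $q_i$ have the same minimum enclosing ball as $X$.

\section{Covering a non-separable family}\label{sec:cover}

This section contains our main result.

\begin{theorem}\label{thm:main}
Let $B_1,\dots,B_n$ be a non-separable family of balls in $\HH^d$ with radii $r_1,\dots,r_n$. Then
\[
R(B_1\cup\dots\cup B_n)\le r_1+\dots+r_n ,
\]
and equality holds if and only if the balls form a chain.
\end{theorem}

In Section~\ref{sec:gap} we derive the theorem from an inequality for a single ball, which we prove in Section~\ref{sec:ball}. In Section~\ref{sec:center} we describe the canonical center.

\subsection{Gaps in the support directions}\label{sec:gap}

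For $r>0$ and $x\in\RR$, define
\begin{equation}\label{eq:f}
f_r(x)=\int_{x-r}^{x+r}\tanh\tau\,d\tau=\log\frac{\cosh(x+r)}{\cosh(x-r)}=2\artanh(\tanh x\tanh r).
\end{equation}
The function $f_r$ is odd and strictly increasing.

Fix a base point $o$, and let $B$ be a ball of radius $r$ with center $\ell_v(s)$, where $s\ge0$. We define the \emph{moment} of $B$ to be the tangent vector
\[
\mu(B)=f_r(s)\,v .
\]
It is zero if $B$ is centered at $o$. For small $r$ and $s$ we have $f_r(s)\approx 2rs$, so the moment generalizes the contribution of a ball to the centroid of Goodman and Goodman. Our proof rests on the following lemma.

\begin{lemma}\label{lem:ball}
Let $B$ be a ball of radius $r$, let $u$ be a direction, and let $b$ be the largest height of a point of $B$ in direction $u$. Then
\[
\int_{b-2r}^{b}\tanh\tau\,d\tau\le\ip{\mu(B)}{u},
\]
with equality if and only if the center of $B$ lies on $\ell_u$.
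\end{lemma}

We postpone the proof to Section~\ref{sec:ball} and first add up this inequality over a family $\BB$ of balls. We use the following notation:
\begin{itemize}
\item $\sigma$ is the sum of the radii, and $\mu(\BB)$ is the sum of the moments;
\item $b(u)$ is the largest height in direction $u$ of a point in one of the balls;
\item $g(u)$ is the total length of the set of all $\tau$ such that $H_u(\tau)$ separates $\BB$.
\end{itemize}
The set in the last item is a finite union of open intervals, namely the gaps between the projections of the balls onto $\ell_u$.

\begin{lemma}\label{lem:family}
If $\ip{\mu(\BB)}{u}\le0$, then $b(u)\le\sigma+g(u)$. If equality holds in the conclusion, then $\BB$ is a chain.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_n$ be the balls, let $r_j$ be the radius of $B_j$, and let $b_j$ be its largest height in direction $u$. Number the balls so that $b(u)=b_1\ge b_2\ge\dots\ge b_n$.

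Fix $j$ and consider a number $\tau\in(b_j,b_1)$. The balls $B_j,\dots,B_n$ lie below $H_u(\tau)$. So either $H_u(\tau)$ meets one of $B_1,\dots,B_{j-1}$, or it meets no ball and separates $\BB$, with $B_1$ above it and $B_j$ below it. By Lemma~\ref{lem:heights}, the heights of $B_i$ form an interval of length at most $2r_i$. Therefore
\[
b_1-b_j\le g(u)+2(r_1+\dots+r_{j-1}).
\]
Put $\beta=b_1-g(u)$ and $\beta_j=\beta-2(r_1+\dots+r_{j-1})$. We have just shown that $\beta_j\le b_j$. The intervals $[\beta_j-2r_j,\beta_j]$ are placed end to end, and their union is $[\beta-2\sigma,\beta]$. As $\tanh$ is increasing, Lemma~\ref{lem:ball} gives
\begin{equation}\label{eq:sum}
f_\sigma(\beta-\sigma)
=\sum_{j}\int_{\beta_j-2r_j}^{\beta_j}\tanh\tau\,d\tau
\le\sum_{j}\int_{b_j-2r_j}^{b_j}\tanh\tau\,d\tau
\le\ip{\mu(\BB)}{u}\le0 .
\end{equation}
Since $f_\sigma$ is odd and strictly increasing, we conclude that $\beta\le\sigma$, as claimed.

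If $\beta=\sigma$, then all inequalities in~\eqref{eq:sum} are tight. The first one yields $b_j=\beta_j$ for all $j$. By Lemma~\ref{lem:ball}, the second one yields that all centers lie on $\ell_u$. Hence $B_j$ meets $\ell_u$ in the segment with heights $[\beta_j-2r_j,\beta_j]$, and $\BB$ is a chain.
\end{proof}

We now choose the base point and the direction using the minimum enclosing ball.

\begin{theorem}\label{thm:gap}
Let $X\subset\HH^d$ be compact with at least two points. Take its circumcenter as the base point, and let $u_1,\dots,u_m$ be support directions of $X$. For every family $\BB$ of balls that covers $X$, there is an $i$ such that
\[
R(X)\le\sigma+g(u_i),
\]
and the inequality is strict unless $\BB$ is a chain. In particular, if $\sigma<R(X)$, then a hyperplane orthogonal to one of the lines $\ell_{u_1},\dots,\ell_{u_m}$ separates $\BB$.
\end{theorem}
\begin{proof}
A convex combination of $u_1,\dots,u_m$ is zero, so $\ip{\mu(\BB)}{u_i}\le0$ for some $i$. The point $\ell_{u_i}(R(X))$ belongs to $X$, and hence to some ball. Its height in direction $u_i$ is $R(X)$, so $R(X)\le b(u_i)$. Now apply Lemma~\ref{lem:family}.
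\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:gap} to $X=B_1\cup\dots\cup B_n$. The family is non-separable, so $g(u)=0$ for every direction $u$. Thus $R(X)\le\sigma$, and equality is possible only for a chain. Conversely, a chain contains a segment of length $2\sigma$, so it satisfies $R(X)\ge\sigma$.
\end{proof}

We also obtain the hyperbolic version of Hadwiger's inequality for the circumradius~\cite{Had47}.

\begin{corollary}
If $K_1,\dots,K_n$ is a non-separable family of non-empty compact convex sets in $\HH^d$, then $R(K_1\cup\dots\cup K_n)\le R(K_1)+\dots+R(K_n)$.
\end{corollary}
\begin{proof}
Enclose each $K_j$ in a ball of radius $R(K_j)+\varepsilon$. A hyperplane that separates the balls would also separate the sets. Apply Theorem~\ref{thm:main} and let $\varepsilon$ tend to zero.
\end{proof}

\subsection{Projecting a single ball}\label{sec:ball}

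It remains to prove Lemma~\ref{lem:ball}. The interval of integration has length $2r$ and has the same upper end as the projection of the ball. If the center is off the line, the projection is shorter than $2r$, so this interval is centered below the height of the center. This shift is essential: for an interval centered at that height, the inequality would be false whenever the center is off the line and has negative height.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $\ell_v(s)$ be the center of $B$, let $t$ be its height, and write $f=f_r$. With $a$ as in Lemma~\ref{lem:heights}, we have $b=t+a$, so the integral equals $f(t+a-r)$. If $s=0$, then $t=0$ and $a=r$, and both sides of the inequality vanish. So assume that $s>0$, and put
\[
\omega=\frac{f(s)}{\tanh s}.
\]
By~\eqref{eq:height}, we have $\ip{\mu(B)}{u}=\omega\tanh t$. Thus we have to prove that
\begin{equation}\label{eq:goal}
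f(t+a-r)\le\omega\tanh t .
\end{equation}
If the center lies on $\ell_u$, then $|t|=s$ and $a=r$, and~\eqref{eq:goal} holds with equality. From now on assume that $|t|<s$, so that $a<r$. We show that~\eqref{eq:goal} is then strict.

For $x>0$, the last expression in~\eqref{eq:f} and the power series of $\artanh$ give
\[
\frac{f(x)}{\tanh x}=2\sum_{i\ge0}\frac{(\tanh r)^{2i+1}(\tanh x)^{2i}}{2i+1}.
\]
This quotient increases with $x$ and is larger than $2\tanh r$. Consequently,
\begin{equation}\label{eq:omega}
f(x)\le\omega\tanh x\quad\text{for }0\le x\le s,\qquad\text{and}\qquad\omega>2\tanh r .
\end{equation}
We distinguish two cases according to the sign of $t$.

\subparagraph{Case 1:} \textit{The center has height $t\ge0$.}
Since $a<r$ and $f$ is strictly increasing, \eqref{eq:omega} gives $f(t+a-r)<f(t)\le\omega\tanh t$.

\subparagraph{Case 2:} \textit{The center has height $t<0$.}
Keep $r$ and $s$ fixed. For $x\in[0,s]$, define $\alpha(x)\in(0,r]$ and $D(x)$ by
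\[
\sinh\alpha(x)=\frac{\cosh x}{\cosh s}\,\sinh r,
\qquad
D(x)=f\bigl(x+r-\alpha(x)\bigr)-\omega\tanh x .
\]
Then $a=\alpha(-t)$. As $f$ and $\tanh$ are odd, the strict form of~\eqref{eq:goal} is equivalent to $D(-t)>0$. We have $\alpha(s)=r$ and hence $D(s)=0$. Since $0<-t<s$, it suffices to show that $D'(x)<0$ for all $x\in(0,s)$.

Write $\alpha=\alpha(x)$. Logarithmic differentiation of the equation that defines $\alpha$ gives $\alpha'=\tanh\alpha\tanh x$, so
\[
1-\alpha'=\frac{\cosh(x-\alpha)}{\cosh x\cosh\alpha}.
\]
Furthermore, for every $\xi\in\RR$,
\[
f'(\xi)=\tanh(\xi+r)-\tanh(\xi-r)=\frac{\sinh2r}{\cosh(\xi+r)\cosh(\xi-r)} .
\]
We substitute $\xi=x+r-\alpha$ and apply the chain rule. The factor $\cosh(x-\alpha)$ cancels, and we obtain
\[
D'(x)=\frac{\sinh2r}{\cosh(x+2r-\alpha)\cosh\alpha\cosh x}-\frac{\omega}{\cosh^2x}.
\]
Both $x$ and $2r-\alpha$ are positive, so $\cosh(x+2r-\alpha)\ge\cosh x\cosh(2r-\alpha)$. In addition,
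\[
\cosh(2r-\alpha)\cosh\alpha=\frac{\cosh2r+\cosh(2r-2\alpha)}{2}\ge\frac{\cosh 2r+1}{2}=\cosh^2r .
\]
These two estimates and~\eqref{eq:omega} yield
\[
D'(x)\le\frac{\sinh2r}{\cosh^2r\cosh^2x}-\frac{\omega}{\cosh^2x}=\frac{2\tanh r-\omega}{\cosh^2x}<0 ,
\]
which completes the proof.
\end{proof}

\subsection{A canonical center}\label{sec:center}

The Euclidean centroid of centers $z_j$ with weights $r_j$ minimizes $\sum_jr_j\|x-z_j\|^2$. Lemma~\ref{lem:family} tells us which function takes over this role in $\HH^d$. For balls with centers $z_1,\dots,z_n$ and radii $r_1,\dots,r_n$, let
\[
E(x)=\sum_{j=1}^nF_j\bigl(\dist(x,z_j)\bigr),\qquad\text{where}\quad F_j(s)=\int_0^sf_{r_j}(y)\,dy .
\]
This is a variant of the Riemannian center of mass construction~\cite{Kar77}, in which $F_j$ replaces the square.

\begin{theorem}\label{thm:center}
The function $E$ has a unique minimizer $c$. If the family of balls is non-separable, then it is contained in the ball with center $c$ and radius $r_1+\dots+r_n$.
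\end{theorem}
\begin{proof}
Each $F_j$ is strictly increasing, strictly convex, and unbounded on $[0,\infty)$. The distance to $z_j$ is convex along every line and is not constant on any segment. Hence $E$ is strictly convex along every line and tends to infinity as $x$ does, so it has a unique minimizer $c$.

Take $c$ as the base point, and write $z_j=\ell_{v_j}(s_j)$. If $s_j>0$, then the gradient of $\dist(\cdot,z_j)$ at $c$ is $-v_j$, so the gradient of the $j$th term of $E$ is $-f_{r_j}(s_j)v_j$. If $s_j=0$, then this term has gradient zero, since $F_j(s)=\Oh(s^2)$. Thus the gradient of $E$ at $c$ is $-\mu(\BB)$, and so $\mu(\BB)=0$.

If the family is non-separable, Lemma~\ref{lem:family} now gives $b(u)\le\sigma$ for every direction $u$. Let $p=\ell_u(s)$ with $s\ge 0$ be a point in one of the balls. Its height in direction $u$ is $s$, so $\dist(c,p)=s\le b(u)\le\sigma$.
\end{proof}

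\section{Algorithm for $k$-\MSR in hyperbolic space}\label{sec:alg}

Let $P$ be a set of $n$ points in $\HH^d$. A \emph{$k$-clustering} of $P$ is a partition into at most $k$ non-empty clusters, and its cost is the sum of $R(C)$ over the clusters $C$. We use a real RAM in which two further operations take constant time: computing the minimum enclosing ball of a constant number of points, and comparing two sums of a constant number of radii.

\begin{theorem}\label{thm:alg}
For fixed $k$ and $d$, a minimum-cost $k$-clustering of $n$ points in $\HH^d$ can be found in expected $\Oh(n^k)$ time.
\end{theorem}

We describe the algorithm in Section~\ref{sec:recursion} and justify its choice of cuts in Section~\ref{sec:cuts}.

\subsection{Algorithm}\label{sec:recursion}

We use the recursion of da Fonseca and Gerard~\cite{FG26}, which generalizes the algorithms of~\cite{ABMNT24}. It needs the following hyperbolic version of their separator lemmas.

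\begin{lemma}\label{lem:cut}
Let $Q\subset\HH^d$ be finite with $|Q|\ge2$. Take its circumcenter as the base point, and let $u_1,\dots,u_m$ be support directions of $Q$. For every clustering of $Q$ of cost less than $R(Q)$, there is a hyperplane orthogonal to some $\ell_{u_i}$ such that every cluster lies on one side of it and both sides contain a cluster.
\end{lemma}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Procedure{Cluster}{$Q,j$}
\State $S\gets\{Q\}$, with cost $R(Q)$
\If{$j=1$ or $|Q|=1$} \Return $S$ \EndIf
\For{each support direction $u$ of $Q$}
  \State sort $Q$ by height in direction $u$
  \For{each non-empty proper prefix $A$ of this order and each $i\in\{1,\dots,j-1\}$}
    \State $S'\gets\Call{Cluster}{A,i}\cup\Call{Cluster}{Q\setminus A,j-i}$
    \If{$S'$ is cheaper than $S$} $S\gets S'$ \EndIf
  \EndFor
\EndFor
\State \Return $S$
\EndProcedure
\end{algorithmic}
\caption{Computing an optimal $j$-clustering of $Q\subset\HH^d$.}
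\label{alg:cluster}
\end{algorithm}

\subparagraph{Algorithm description.}
Algorithm~\ref{alg:cluster} compares the single cluster $Q$ with all clusterings that arise by cutting $Q$ orthogonally to a support direction, dividing the budget $j$, and solving both parts recursively. Every candidate is a $j$-clustering of $Q$.

We show by induction on $j$ that the output is optimal. This is clear if $j=1$ or if $\{Q\}$ is optimal. Otherwise, Lemma~\ref{lem:cut} splits an optimal clustering into $i\ge1$ clusters below a hyperplane and between $1$ and $j-i$ clusters above it. The points below the hyperplane form a prefix of one of the sorted orders. The algorithm tries this prefix with budget $i$, and by induction the resulting candidate is optimal.

It remains to bound the running time. By Lemma~\ref{lem:support}, the minimum enclosing ball is unique and is determined by at most $d+1$ points. Computing it is therefore an LP-type problem of constant combinatorial dimension, and a basis can be found in expected linear time~\cite{MSW96}. Applying Lemma~\ref{lem:support} to the basis gives support directions in constant time. By~\eqref{eq:height}, sorting by height amounts to sorting the points $x$ by $-\ip{x}{u}/\ip{x}{o}$.

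Let $T_j(n)$ be the worst-case expected time for at most $n$ points and budget $j$. Then $T_1(n)=\Oh(n)$, and for $j\ge 2$,
\[
T_j(n)\le\Oh(n^2)+2(d+1)\,n\sum_{i<j}T_i(n).
\]
Hence $T_j(n)=\Oh(n^j)$, which proves Theorem~\ref{thm:alg}.

\subsection{Cuts in the support directions}\label{sec:cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Enclose each cluster $C$ in a ball of radius $R(C)+\varepsilon$, where $\varepsilon>0$ is so small that these radii still sum to less than $R(Q)$. The balls cover $Q$. By Theorem~\ref{thm:gap}, they are separated by a hyperplane orthogonal to some $\ell_{u_i}$. Each ball contains its cluster, so this hyperplane has the required properties.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved the theorem of Goodman and Goodman in hyperbolic space and determined its equality cases. Together with~\cite{GG45,Pol21}, the theorem is now known in all three geometries of constant curvature. The proof also shows that in negative curvature, as in the Euclidean case, the points that define the minimum enclosing ball tell us where to look for a separator.

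Several questions remain. Hilbert geometries have both balls and hyperplanes, and they include hyperbolic space as well as some normed spaces. We do not know in which of them the covering theorem holds. It would also be interesting to have a stability version of Theorem~\ref{thm:main}, similar to the Euclidean ones in~\cite{BL25}. A quantitative form of the strict inequality in Lemma~\ref{lem:ball} would be a natural first step. Finally, the Euclidean algorithms of~\cite{ABMNT24,FG26} save time by maintaining minimum enclosing balls during a sweep. Comparable data structures in $\HH^d$ would improve the running time in Theorem~\ref{thm:alg}.

\end{document}
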